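\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\V{{\mathbb V}}
\def\W{{\mathcal W}}
\def\cH{{\mathcal H}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\GB{\mathcal{GB}_n^{2^k}}
\def\+{\oplus}
\DeclareMathOperator{\maj}{maj}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A short elementary proof of the characterization of generalized
bent functions as (semi-)bent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hod\v zi\'c, Meidl and Pasalic characterized the generalized bent (gbent)
functions $f:\F_2^n\to\Z_{2^k}$, first by the Walsh spectra of their component
functions, and then as affine spaces of bent or semi-bent functions. Their proof
starts from the regularity of gbent functions, which rests on ideal factorization
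in a cyclotomic ring and on a theorem of Kronecker. We give a self-contained proof
of both characterizations, for all $n$ and all $k\ge2$, which needs neither tool.
One polynomial identity, read modulo $2$, shows that every Walsh coefficient of a
gbent function is $(1+i)^n$ times a power of $e^{2\pi i/2^k}$. An injective additive
map then carries this coefficient to the vector of Walsh coefficients of the
components. The dual and the Gray image are read off from the same map.
\end{abstract}

\section{Introduction}

Throughout, $\V_n$ is a vector space of dimension $n$ over $\F_2$ with a
nondegenerate inner product ``$\cdot$''. A Boolean function $g:\V_n\to\F_2$ has the
{\it Walsh-Hadamard transform}
\[ \W_g(u)=\sum_{x\in\V_n}(-1)^{g(x)\+u\cdot x}. \]
For even $n$, we call $g$ {\it bent} if $\W_g(u)=2^{n/2}(-1)^{g^*(u)}$ for a Boolean
function $g^*$, its {\it dual}. For odd $n$, we call $g$ {\it semi-bent} if all values of
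$\W_g$ lie in $\{0,\pm2^{(n+1)/2}\}$. More generally, $g$ is {\it $s$-plateaued} if they lie
in $\{0,\pm2^{(n+s)/2}\}$.

Fix $k\ge2$, put $\zeta=e^{2\pi i/2^k}$, and write $\GB$ for the set of all maps
$\V_n\to\Z_{2^k}$. A function $f\in\GB$ is {\it generalized bent} ({\it gbent}) if
\[ \cH_f(u)=\sum_{x\in\V_n}\zeta^{f(x)}(-1)^{u\cdot x} \]
satisfies $|\cH_f(u)|=2^{n/2}$ for every $u\in\V_n$. The notion goes back to
Schmidt's work on codes for CDMA systems \cite{kus}.

Descriptions of gbent functions by Boolean functions were found for $k=2$ in
\cite{st}, for $k=3$ in \cite{smgs}, and for $k=4$ in \cite{mms}. For general $k$,
sufficient conditions appear in \cite{hp} and necessary ones in \cite{mms,mmms}.
Hod\v zi\'c, Meidl and Pasalic \cite{hmp} gave a full characterization in terms of
Hadamard matrices, and turned it into a description of gbent functions as affine
spaces of (semi-)bent functions. Equivalent spectral conditions are due to Tang,
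Xiang, Qi and Feng \cite{txqf}. For later characterizations and extensions we refer
to \cite{mtqwwf,rs,crs}.

The hard direction is necessity. In \cite{hmp}, as in \cite{mmms,rs}, it is deduced
from {\it regularity}, the statement that $2^{-n/2}\cH_f(u)$ is a power of $\zeta$.
This was shown in \cite{mms} by the method of Kumar, Scholtz and Welch \cite{ksw}.
One uses that $\Z[\zeta]$ is the ring of integers of $\Q(\zeta)$, factors the ideal
$(2)$, applies Kronecker's theorem on algebraic integers whose conjugates all have
modulus $1$, and finally locates the resulting root of unity in $\Q(\zeta)$. For odd
$n$ one must then expand $\sqrt2\,\zeta^j$ in a basis, and $k=2$ is an exception to
regularity, since $\sqrt2\notin\Q(i)$. To pass to affine spaces, \cite{hmp} also uses an
inductive description of the rows of Sylvester-Hadamard matrices, a theorem of
Mesnager \cite{mesna}, and a semi-bent analogue of that theorem.

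In this article we reprove the main results of \cite{hmp} (Theorems 1--3 there)
without these steps. We normalize $\cH_f(u)$ by $(1+i)^n$ instead of $2^{n/2}$, and
remove the factors $1+i$ one at a time by a parity argument. This works in the same
way for both parities of $n$ and has no exceptional case. The only fact about
$\zeta$ that we need is its minimal polynomial.

The theorems are not new, and some of the ingredients have predecessors.
The statement of Lemma \ref{key} follows from the method of \cite{ksw,mms}, and its
inductive step is an elementary substitute for Turyn's self-conjugacy argument
\cite{turyn}. In the ring $\Z[e^{2\pi i/8}]$, similar parity and sum-of-squares
arguments are used in quantum circuit synthesis \cite{kmm,gs}. Comparing
coefficients of powers of $\zeta$ is common to \cite{mms,mmms,hmp}. Our map $\Gamma$
is the additive extension of Carlet's generalized Gray map \cite{cgray}, and
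Proposition \ref{comm} is the inverse form of a formula in \cite{hp,mmms}.
Identity \eqref{majW} is due to Carlet \cite{c}. Everything we use is proved below.

Section \ref{prel} contains the arithmetic lemma and the map $\Gamma$. The spectral
characterization is proved in Section \ref{spec}, and the characterization by affine
spaces in Section \ref{aff}. Section \ref{dual} records what the proof gives for the
dual and the Gray image.

\section{Preliminaries}\label{prel}

Put $m=2^{k-1}$ and $h=2^{k-2}$, so that $\zeta^m=-1$ and $\zeta^h=i$. The minimal
polynomial of $\zeta$ is $X^m+1$, by Eisenstein's criterion for $(X+1)^m+1$. Hence
$1,\zeta,\ldots,\zeta^{m-1}$ is a $\Z$-basis of $\Z[\zeta]$.

\begin{lemma}\label{key}
Let $\alpha\in\Z[\zeta]$ and let $n\ge0$ be an integer. Then $|\alpha|^2=2^n$ if and
only if $\alpha=(1+i)^n\zeta^j$ for some integer $j$.
\end{lemma}

\begin{proof}
The ``if'' part is clear. Suppose that $|\alpha|^2=2^n$. Write $\alpha=P(\zeta)$ with
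$P=\sum_{r=0}^{m-1}c_rX^r\in\Z[X]$, and let $\tilde P=X^{m-1}P(1/X)$ be the reversed
polynomial. Since $\tilde P(\zeta)=\zeta^{m-1}\bar\alpha$, the polynomial
$P\tilde P-2^nX^{m-1}$ vanishes at $\zeta$. Its degree is at most $2m-2$, so
\begin{equation}\label{PP}
P\tilde P=2^nX^{m-1}+(X^m+1)Q,\qquad Q\in\Z[X],\quad \deg Q\le m-2.
\end{equation}
We use induction on $n$. If $n=0$, the coefficients of $X^{m-1}$ in \eqref{PP} give
$\sum c_r^2=1$. Thus $\alpha=\pm\zeta^r$, which is a power of $\zeta$.

If $n\ge1$, then \eqref{PP} shows that $X^m+1=(X+1)^m$ divides $P\tilde P$ in
$\F_2[X]$. Reversal does not change the multiplicity of the root $1$, so
$(X+1)^h=X^h+1$ divides $P$ in $\F_2[X]$. That is, $P=(X^h+1)A+2B$ with
$A,B\in\Z[X]$. Evaluating at $\zeta$, we obtain
\[ \alpha=(1+i)\beta,\qquad \beta=A(\zeta)+(1-i)B(\zeta)\in\Z[\zeta]. \]
As $|\beta|^2=2^{n-1}$, the induction hypothesis applies to $\beta$.
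\end{proof}

We identify an integer $t=\sum_{j=0}^{k-2}t_j2^j$, $0\le t<m$, with its vector of
binary digits in $\F_2^{k-1}$. The expressions $r\cdot t$ and $r\+t$ refer to these
vectors. The {\it Sylvester-Hadamard matrix} $H_m$ has the pairwise orthogonal rows
\[ H_m^{(r)}=\big((-1)^{r\cdot t}\big)_{0\le t<m},\qquad 0\le r<m, \]
and $H_h$ is defined in the same way. Splitting by the top digit of $t$ gives
\begin{equation}\label{halves}
H_m^{(r)}+H_m^{(r+h)}=(2H_h^{(r)},{\bf0}),\qquad
H_m^{(r)}-H_m^{(r+h)}=({\bf0},2H_h^{(r)})
\end{equation}
for $0\le r<h$, where ${\bf0}$ is the zero vector of length $h$. Let
$\Gamma:\Z[\zeta]\to\Z^m$ be the additive map with
\[ \Gamma(\zeta^r)=H_m^{(r)},\qquad 0\le r<m. \]
It is injective, since the rows of $H_m$ are linearly independent.

From now on we write $f\in\GB$ as
\begin{equation}\label{digits}
f=a_0+2a_1+\cdots+2^{k-1}a_{k-1}
\end{equation}
with Boolean functions $a_j$. The {\it component functions} of $f$ are
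\[ g_t=a_{k-1}\+t_0a_0\+\cdots\+t_{k-2}a_{k-2},\qquad 0\le t<m, \]
and we put $\W(u)=(\W_{g_0}(u),\ldots,\W_{g_{m-1}}(u))$.

\begin{proposition}\label{comm}
For all $f\in\GB$ and $u\in\V_n$ we have $\Gamma(\cH_f(u))=\W(u)$.
\end{proposition}

\begin{proof}
We have $\zeta^{f(x)}=(-1)^{a_{k-1}(x)}\zeta^r$, where $r$ has the digits
$a_0(x),\ldots,a_{k-2}(x)$. So the $t$-th entry of $\Gamma(\zeta^{f(x)})$ is
$(-1)^{a_{k-1}(x)\+r\cdot t}=(-1)^{g_t(x)}$. Multiply by $(-1)^{u\cdot x}$ and sum
over $x$.
\end{proof}

\section{Necessary and sufficient spectral conditions}\label{spec}

We can now prove \cite[Theorem 1]{hmp}, in both directions at once.

\begin{theorem}\label{spectral}
Let $f\in\GB$, $k\ge2$.
\begin{itemize}
\item[(i)] For even $n$, the function $f$ is gbent if and only if for every $u\in\V_n$
there is an $r$, $0\le r<m$, with
\[ \W(u)=\pm2^{n/2}H_m^{(r)}. \]
In that case all $g_t$ are bent.
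\item[(ii)] For odd $n$, the function $f$ is gbent if and only if for every $u\in\V_n$
there is an $r$, $0\le r<h$, with
\[ \W(u)=\big(\pm2^{(n+1)/2}H_h^{(r)},{\bf0}\big)\quad\mbox{or}\quad
   \W(u)=\big({\bf0},\pm2^{(n+1)/2}H_h^{(r)}\big). \]
In that case all $g_t$ are semi-bent.
\end{itemize}
\end{theorem}

\begin{proof}
Since $(1+i)^2=2\zeta^h$, Lemma \ref{key} says that the elements of $\Z[\zeta]$ of
modulus $2^{n/2}$ are the numbers $2^{n/2}\zeta^j$ if $n$ is even, and the numbers
$2^{(n-1)/2}(1+i)\zeta^j$ if $n$ is odd. The powers of $\zeta$ are the numbers
$i^e\zeta^r$ with $0\le r<h$, and $i^e(1+i)$ runs through $\pm(1\pm i)$. So the
elements of modulus $2^{n/2}$ are exactly
\begin{equation}\label{list}
\begin{array}{lll}
\pm2^{n/2}\zeta^r, & 0\le r<m, & \mbox{for even } n,\\[.3em]
\pm2^{(n-1)/2}(\zeta^r\pm\zeta^{r+h}), & 0\le r<h, & \mbox{for odd } n,
\end{array}
\end{equation}
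with independent signs. By the definition of $\Gamma$ and \eqref{halves}, their images
under $\Gamma$ are exactly the vectors listed in the theorem. As $\Gamma$ is injective
and $\Gamma(\cH_f(u))=\W(u)$, we have $|\cH_f(u)|=2^{n/2}$ if and only if $\W(u)$ is
one of these vectors.
\end{proof}

\section{Gbent functions as affine (semi-)bent spaces}\label{aff}

With $f$ as in \eqref{digits}, let
\[ \cL=\langle a_0,\ldots,a_{k-2}\rangle,\qquad
   \cL_1=\langle a_0,\ldots,a_{k-3}\rangle,\qquad \cA=a_{k-1}\+\cL, \]
where $\cL_1=\{0\}$ if $k=2$. Thus $\cA$ is the set of component functions of $f$. We
do not assume that the $a_j$ are linearly independent.

The {\it majority} of three bits, or of three Boolean functions, is
$\maj(b_1,b_2,b_3)=b_1b_2\+b_1b_3\+b_2b_3$. Checking the four possible weights of
$(b_1,b_2,b_3)\in\F_2^3$ shows that
\begin{equation}\label{majbit}
2(-1)^{\maj(b_1,b_2,b_3)}=(-1)^{b_1}+(-1)^{b_2}+(-1)^{b_3}-(-1)^{b_1\+b_2\+b_3}.
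\end{equation}
If $p\+q\+s\+t=0$, then $g_p\+g_q\+g_s=g_t$. Hence $G=\maj(g_p,g_q,g_s)$ satisfies
\begin{equation}\label{majW}
2\W_G(u)=\W_{g_p}(u)+\W_{g_q}(u)+\W_{g_s}(u)-\W_{g_t}(u).
\end{equation}

\begin{theorem}\label{spaces}
Let $f\in\GB$, $k\ge2$.
\begin{itemize}
\item[(i)] For even $n$, the function $f$ is gbent if and only if
\begin{itemize}
\item[(a)] all members of $\cA$ are bent, and
\item[(b)] the majority of any three members of $\cA$ is bent.
\end{itemize}
\item[(ii)] For odd $n$, the function $f$ is gbent if and only if
\begin{itemize}
\item[(a)] all members of $\cA$ are semi-bent, $a_{k-2}\notin\cL_1$, and for every $u$
the set $\{g\in\cA:\W_g(u)\ne0\}$ is one of the two cosets of $\cL_1$ in $\cA$, and
\item[(b)] the majority of any three members of $\cA$ is semi-bent.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Put $M=2^{\lceil n/2\rceil}$. Condition (a) says that for every $u$ we can write
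\begin{equation}\label{signs}
\W_{g_t}(u)=\begin{cases}M(-1)^{\varphi_u(t)} & \mbox{if } t\in E_u,\\
0 & \mbox{otherwise,}\end{cases}
\end{equation}
with $\varphi_u:E_u\to\F_2$, where $E_u=\F_2^{k-1}$ for even $n$, and $E_u$ is one of the
hyperplanes $t_{k-2}=0$, $t_{k-2}=1$ for odd $n$. (For odd $n$, \eqref{signs} forces
$a_{k-2}\notin\cL_1$, since otherwise both hyperplanes would index the same set of
functions.) The rows of a Sylvester-Hadamard matrix and their negatives are the sign
vectors of the affine functions. So by Theorem \ref{spectral}, $f$ is gbent if and only
if (a) holds and every $\varphi_u$ is affine, that is,
\begin{equation}\label{affine}
\varphi_u(p)\+\varphi_u(q)\+\varphi_u(s)\+\varphi_u(t)=0
\quad\mbox{for all } p,q,s,t\in E_u \mbox{ with } p\+q\+s\+t=0.
\end{equation}
It remains to show, assuming (a), that (b) holds if and only if \eqref{affine} holds
for all $u$.

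Suppose that \eqref{affine} holds for all $u$. Let $G=\maj(g_p,g_q,g_s)$ and
$t=p\+q\+s$. If all four indices lie in $E_u$, as they always do for even $n$, then
\eqref{majW}, together with \eqref{majbit} for the bits
$\varphi_u(p),\varphi_u(q),\varphi_u(s)$, gives $\W_G(u)=\pm M$. Otherwise $n$ is odd,
and two or none of the indices lie in $E_u$, because their top digits sum to zero.
Then \eqref{majW} gives $\W_G(u)\in\{0,\pm M\}$. Thus (b) holds.

Suppose that \eqref{affine} fails for some $u,p,q,s,t$. Then three of the four bits
agree and the remaining one differs. After renaming the indices,
$\W_{g_p}(u)=\W_{g_q}(u)=\W_{g_s}(u)=-\W_{g_t}(u)=\pm M$. Now \eqref{majW} gives
$|\W_G(u)|=2M$ for $G=\maj(g_p,g_q,g_s)$, so (b) fails.
\end{proof}

Since $\maj(g,g,g')=g$, it suffices to test (b) on distinct members of $\cA$.
Moreover, conditions (a) and (b) depend only on $\cA$ and, for odd $n$, on its
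hyperplane direction $\cL_1$. So take any $(k-1)$-dimensional affine space $\cA$ with
these properties, any $a_{k-1}\in\cA$, and any basis $a_0,\ldots,a_{k-2}$ of its direction
space, with $a_0,\ldots,a_{k-3}$ spanning $\cL_1$ if $n$ is odd. Then \eqref{digits} is
gbent, and every gbent function with linearly independent $a_0,\ldots,a_{k-2}$ arises
in this way. This is the identification stated in \cite[Theorems 2 and 3]{hmp}.

For even $n$ we have $\varphi_u(t)=g_t^*(u)$, so \eqref{affine} also gives
\cite[Corollary 1]{hmp}.

\begin{corollary}
For even $n$, a function $f\in\GB$ is gbent if and only if all members of $\cA$ are
bent and $(g\+g'\+g'')^*=g^*\+(g')^*\+(g'')^*$ for all $g,g',g''\in\cA$.
\end{corollary}

\section{The dual and the Gray image}\label{dual}

Nothing in this section is needed for the theorems above. Let $f\in\GB$ be gbent. By
Lemma \ref{key} there is a unique $d=b_0+2b_1+\cdots+2^{k-1}b_{k-1}\in\GB$ with
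\[ \cH_f(u)=2^{n/2}\zeta^{d(u)}\quad(n\mbox{ even}),\qquad
   \cH_f(u)=2^{(n-1)/2}(1-i)\zeta^{d(u)}\quad(n\mbox{ odd}). \]
The {\it dual} $f^*$, defined by $\cH_f=2^{n/2}\zeta^{f^*}$, is $d$ for even $n$, and is
$d-2^{k-3}$ for odd $n$ and $k\ge3$. Part (i) below is the formula of \cite{hmp}.

\begin{proposition}
\begin{itemize}
\item[(i)] For even $n$ we have $b_{k-1}=a_{k-1}^*$ and
$b_j=a_{k-1}^*\+(a_{k-1}\+a_j)^*$ for $0\le j\le k-2$.
\item[(ii)] For odd $n$ we have $b_{k-2}(u)=1$ if and only if $\W_{a_{k-1}}(u)\ne0$. Let
$g=a_{k-1}$ in that case, and $g=a_{k-1}\+a_{k-2}$ otherwise. Then
$\W_g(u)=2^{(n+1)/2}(-1)^{b_{k-1}(u)}$ and
$\W_{g\+a_j}(u)=(-1)^{b_j(u)}\W_g(u)$ for $0\le j\le k-3$.
\end{itemize}
\end{proposition}

\begin{proof}
For even $n$, Proposition \ref{comm} gives
$\W(u)=(-1)^{b_{k-1}(u)}2^{n/2}H_m^{(r)}$, where $r$ has the digits
$b_0(u),\ldots,b_{k-2}(u)$. Read the entries at $t=0$ and $t=2^j$.

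For odd $n$, let $r<h$ have the digits $b_0(u),\ldots,b_{k-3}(u)$. Then
$(1-i)\zeta^{d(u)}=(-1)^{b_{k-1}(u)}(\zeta^r\pm\zeta^{r+h})$, with the plus sign
exactly when $b_{k-2}(u)=1$. Apply $\Gamma$, use \eqref{halves}, and read the entries
at positions $0$ and $2^j$ of the nonzero half.
\end{proof}

The {\it Gray image} of $f$ is the Boolean function $\psi(f)(x,t)=g_t(x)$ on
$\V_n\times\F_2^{k-1}$. If $\cH_f(u)=\sum_{r<m}c_r\zeta^r$, then Proposition \ref{comm}
and the orthogonality of the rows of $H_m$ give
\[ \W_{\psi(f)}(u,r)=\sum_{t<m}(-1)^{r\cdot t}\,\W_{g_t}(u)=mc_r. \]
By \eqref{list} we have $c_r\in\{0,\pm2^{\lfloor n/2\rfloor}\}$. Hence $\psi(f)$ is
$(k-1)$-plateaued for even $n$ and $(k-2)$-plateaued for odd $n$, as shown in
\cite{hmp}.

\end{document}
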